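\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\AA}{\mathbb A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Ucal}{\mathcal U}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Cyc}{Cyc}

\begin{document}

\title[Non-invariance of the Brauer--Manin obstruction]{Surfaces on which the Brauer--Manin obstruction suffices over a number field and over no proper extension}
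\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every number field $K$ we construct a smooth projective surface $X$, with finite geometric fundamental group, such that $X(L)$ is dense in the Brauer--Manin set of $X_L$ for $L=K$ and for no other finite extension $L$. Over $K$ it has a Brauer--Manin obstruction to the Hasse principle. This obstruction disappears over every proper extension, although $X$ can be chosen without points over any given one. We also construct a surface with a $K$-point that satisfies weak approximation with Brauer--Manin obstruction off the archimedean places. It loses this property over every proper extension that is Galois, or has degree below a given bound, or is unramified at two given places. All results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $K$ be a number field, with ad\`eles $\AA_K$ and set of archimedean places $\infty_K$. Let $X$ be a \emph{nice} variety over $K$, that is, a smooth, projective and geometrically connected one. Global reciprocity gives
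\[X(K)\subset X(\AA_K)^{\Br}\subset X(\AA_K).\]
When the middle set is empty and the last is not, the Brauer--Manin obstruction explains a failure of the Hasse principle. For a finite set $T$ of places, $X$ satisfies \emph{weak approximation with Brauer--Manin obstruction off $T$} if $X(K)$ is dense in the image of $X(\AA_K)^{\Br}$ in $\prod_{v\notin T}X(K_v)$.

Stoll's conjecture \cite[Conjecture 9.1]{St07} predicts that every curve has this property off $\infty_K$. In higher dimension the obstruction is insufficient, both for the Hasse principle \cite{Sk99,Po10,HS14,CTPS16} and for weak approximation \cite{Ha00}.

\subsection{Questions}
Let $L/K$ be a \emph{proper extension}, meaning a finite extension with $L\ne K$. Wu \cite{Wu20} studied the following questions.

\begin{question}\label{qWA}
Suppose that $X(K)\neq\emptyset$ and that $X$ satisfies weak approximation with Brauer--Manin obstruction off $\infty_K$. Does $X_L$ satisfy it off $\infty_L$?
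\end{question}

\begin{question}\label{qHP}
Suppose that $X(\AA_K)\ne\emptyset$, $X(\AA_K)^{\Br}=\emptyset$ and $X(L)=\emptyset$. Is $X(\AA_L)^{\Br}$ empty?
\end{question}

Under Stoll's conjecture, Liang \cite{Li18} answered Question \ref{qWA} negatively for some quadratic extensions. Under the same conjecture, Wu \cite{Wu20} did so for every $L/K$, and answered Question \ref{qHP} negatively when $[L:K]$ is odd or $L$ has a real place. These examples are Ch\^atelet surface bundles over curves. Hu and Liang \cite{HL} treated Question \ref{qHP} for such bundles and every $L/K$, assuming the finiteness of a Tate--Shafarevich group. Wu \cite{Wu21,Wu22} found surfaces for both questions and every $L/K$, again under Stoll's conjecture.

In these works the variety is chosen after the extension. We look for a surface that serves for all extensions at once. This requires understanding $X(\AA_L)^{\Br}$ as $L$ varies, a problem raised in \cite[\S4]{Vi23} and studied for some geometrically rational varieties in \cite{CV23,BCS26}.

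\subsection{Main results}

\subsubsection{One surface for all extensions}

\begin{theorem}\label{thmA}
Let $L_0/K$ be an extension of number fields. There is a nice surface $X$ over $K$, with finite geometric fundamental group, such that:
\begin{enumerate}
\item $X(\AA_K)\ne\emptyset$ and $X(\AA_K)^{\Br}=\emptyset$;
\item $X(\AA_L)^{\Br}\neq\emptyset$ for every proper extension $L/K$;
\item for every proper extension $L/K$ and every finite set $T$ of places of $L$, weak approximation with Brauer--Manin obstruction off $T$ fails for $X_L$;
\item $X(L_0)=\emptyset$.
\end{enumerate}
\end{theorem}

Thus $X(L)$ is dense in $X(\AA_L)^{\Br}$ exactly when $L=K$, in which case both sets are empty. The dimension is optimal, since no curve satisfies (1) and (2) (Section \ref{secExc}). The theorem also answers Question \ref{qHP} negatively for every extension, by a surface that dominates no curve of positive genus.

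\subsubsection{A uniform negative answer to Question \ref{qWA}}
Fix an integer $d\geq2$ and two finite places $v_1,v_2$ of $K$ with distinct odd residue characteristics. Call a finite extension $L/K$ \emph{admissible} if it contains a proper extension of $K$ that is Galois, or has degree at most $d$, or is unramified at $v_1$ and $v_2$.

\begin{theorem}\label{thmB}
For all $K,d,v_1,v_2$ as above, there is a nice surface $X$ over $K$ such that:
\begin{enumerate}
\item $X(K)\neq\emptyset$, and $X$ satisfies weak approximation with Brauer--Manin obstruction off $\infty_K$;
\item for every admissible $L/K$ and every finite set $T$ of places of $L$, weak approximation with Brauer--Manin obstruction off $T$ fails for $X_L$.
\end{enumerate}
\end{theorem}

We do not know whether a surface with a rational point can do this for all proper extensions. Section \ref{secExc} explains where our construction stops.

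\subsubsection{A uniform negative answer to Question \ref{qHP}}

\begin{theorem}\label{thmC}
For all $K,d,v_1,v_2$ as above, there is a nice surface $X$ over $K$ such that:
\begin{enumerate}
\item $X(\AA_K)\ne\emptyset$ and $X(\AA_K)^{\Br}=\emptyset$;
\item $X(\AA_L)^{\Br}\ne\emptyset$ for every admissible $L/K$;
\item $X(L)=\emptyset$ whenever $[L:K]\le d$.
\end{enumerate}
\end{theorem}

\subsubsection{Main ideas behind the constructions}
Each surface is a hyperplane section of a threefold whose Brauer group we understand over every $L$. The difficulty is that $\Br(X_L)$ acquires new transcendental classes as $L$ grows.

We start from an adelic point over $K$ and move it only inside one $p$-adic polydisc. Classes of order prime to $p$, new or old, do not notice this move. A wild class of order $p$ does notice it, and this removes the obstruction. New classes of $p$-power order remain a problem. Monodromy shows that a minimal extension of $K$ cannot acquire new classes at both of two given primes. We therefore install one polydisc for each prime and use whichever works.

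Several ingredients come from earlier work. The threefolds approximate classifying spaces, as in \cite{Se58,To99,AW15}. Specializing monodromy by Hilbert irreducibility goes back to Terasoma \cite{Te85}, and producing monodromy from a singular member to Ebeling and Beauville \cite{Be86}. Wild classes are studied in \cite{BN23}, and sets of invariants that omit only zero occur in \cite{BPP24}. For Theorems \ref{thmB} and \ref{thmC} we follow Poonen \cite{Po10} and Wu in prescribing the fibers over the rational points of a base.

\section{Notation and preliminaries}

\subsection{The Brauer--Manin pairing}
We write $\Gamma_K$ for the absolute Galois group, $\overline X$ for $X_{\overline K}$, and $M\{\ell\}$ for the $\ell$-primary part of an abelian group $M$. Put $\langle\beta,x\rangle=\sum_v\inv_v\beta(x_v)$. A point $x\in X(\AA_K)$ is also a point of $X(\AA_L)$, and
\begin{equation}\label{cores}
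\langle\beta,x\rangle=\langle\cores_{L/K}\beta,x\rangle\qquad(\beta\in\Br(X_L)).
\end{equation}
In particular $X(\AA_K)^{\Br}\subset X(\AA_L)^{\Br}$. For almost all places $u$, a given Brauer class on a smooth proper $K$-scheme vanishes at all points over all finite extensions of $K_u$.

\subsection{Preparation lemmas}

\begin{lemma}\label{few}
Let $Z$ be a projective variety over a local field $k$, and let $Z_0\subset Z$ be cut out by forms $g_1,\dots,g_j$ of equal degree. Let $\Phi$ be an anisotropic form in $j$ variables, and let $\Omega$ be an open neighborhood of $Z_0(k)$. Then every form close enough to $\Phi(g_1,\dots,g_j)$ has all its zeros in $Z(k)$ inside $\Omega$.
\end{lemma}

\begin{proof}
The form $\Phi(g_1,\dots,g_j)$ has no zero on the compact set $Z(k)\setminus\Omega$.
\end{proof}

For nonarchimedean $k$, restrictions of norm forms give such $\Phi$ in every degree $\ge j$. Over $\mathbb R$ we use a sum of squares.

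Now let $k/\QQ_p$ be finite, with integers $\Ocal$, maximal ideal $\mathfrak m=(\pi)$, and residue field $\FF$ of order $q$. Let $\Ocal\langle s\rangle$ be the $\pi$-adic completion of $\Ocal[s]$, and put
\[R=\Ocal\langle s\rangle[[t]],\qquad R_k=R[1/p],\qquad \Delta=\Spec R_k.\]
Then $R_k$ is a Banach algebra with unit ball $R$. For finite $k'/k$, let $\Delta(k')$ denote the set of points given by $(s,t)\in\Ocal_{k'}\times\mathfrak m_{k'}$. A \emph{disc} in a $k$-scheme $X$ is any $k$-morphism $\varphi\colon\Delta\to X$.

\begin{lemma}\label{disc}
A class in $\Br(X_{k'})$ of order prime to $p$ is constant on $\varphi(\Delta(k'))$.
\end{lemma}

\begin{proof}
After base change we may assume that $k'=k$. Let $m$ be prime to $p$. The rings $R$ and $R/\pi$ are regular, so absolute purity \cite{Fu02} gives an exact sequence
\[H^2(R,\mu_m)\to H^2(R_k,\mu_m)\to H^1(R/\pi,\ZZ/m).\]
Both rings are complete along $(\pi,t)$, with quotient $\FF[s]$. Torsion \'etale cohomology is invariant for henselian pairs \cite{Ga94}. By homotopy invariance, the outer groups are therefore $H^2(\FF,\mu_m)=0$ and $H^1(\FF,\ZZ/m)$. The group $H^2(k,\mu_m)$ maps onto the latter, hence onto $H^2(R_k,\mu_m)$.
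\end{proof}

Let $x\in X(\AA_K)$ and $x'\in X(\AA_L)$. We call $x'$ a \emph{$p$-move} of $x$ if either $x'=x$, or there are a place $v\mid p$ and a disc $\varphi$ in $X_{K_v}$ such that $x_v\in\varphi(\Delta(K_v))$, $x'_w\in\varphi(\Delta(L_w))$ for all $w\mid v$, and $x'$ agrees with $x$ elsewhere.

\begin{lemma}\label{move}
Let $X$ be nice, and suppose that $p\langle\beta,x\rangle=0$ for all $\beta\in\Br(X)$. If a $p$-move $x'$ of $x$ is orthogonal to $\Br(X_L)\{p\}$, then $x'\in X(\AA_L)^{\Br}$.
\end{lemma}

\begin{proof}
Let $\beta\in\Br(X_L)$ have order prime to $p$. By Lemma \ref{disc} and \eqref{cores}, $\langle\beta,x'\rangle=\langle\cores\beta,x\rangle$. This is killed by $p$, so it is zero.
\end{proof}

\section{Wild Brauer classes on curves and surfaces}

In this section $v$ is a place of $K$ of odd residue characteristic $p$, $k=K_v$, and $\pi\in K$.

\subsection{Artin--Schreier torsors}
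Let $b\in K[s]$. The polynomial $x^p-x-b$ has discriminant $\pm(p^pb^{p-1}-(p-1)^{p-1})$. Over the open subset of the $s$-line where this is invertible, let $\Cyc(b)$ be the finite \'etale scheme of $p$-cycles on the set of roots. On $\Cyc(b)$ the roots form a $\ZZ/p$-torsor $\chi_b$. The next lemma is a version in families of an observation of MacKenzie and Whaples \cite{MW56}.

\begin{lemma}\label{AS}
If $b\in\pi^{-1}\Ocal[s]$, then $\Cyc(b)$ has a section $\sigma$ over $k\langle s\rangle=\Ocal\langle s\rangle[1/p]$, and $|\sigma(x)-x-1|<1$ at every point.
\end{lemma}

\begin{proof}
The discriminant is a unit of $k\langle s\rangle$. Put $\rho=|\pi|^{-1/p}$. On $k\langle s\rangle[x]/(x^p-x-b)$, the norm $\|\sum_{i<p}b_ix^i\|=\max\|b_i\|\rho^i$ is complete and submultiplicative. The element $x+y$ is a root if and only if
\[y^p-y+\sum_{0<i<p}\binom pi x^iy^{p-i}=0.\]
The coefficients in the sum have norm at most $|p|\rho^{p-1}<1$. By Hensel's lemma, for each integer $j$ there is a unique solution $y_j$ with $\|y_j-j\|<1$. The endomorphism $\sigma\colon x\mapsto x+y_1$ does not increase norms, so uniqueness gives $\sigma^j(x)=x+y_j$. Finally, $y_p=0$, and $y_j$ is a unit for $0<j<p$.
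\end{proof}

\subsection{A curve}

\begin{proposition}\label{curve}
There are a smooth projective $K$-curve $D$, possibly disconnected, an Azumaya algebra of degree $p$ on $D$, and a disc $\varphi$ in $D_k$, with the following properties. The invariant is nonzero at every point of $D(k)$. If $k'/k$ has ramification index $e'$ and residue degree $f'$, the set of invariants on $\varphi(\Delta(k'))$ is
\[\begin{cases}\{0\}&\text{if }p\mid e',\\ \frac1p\ZZ/\ZZ\setminus\{0\}&\text{if }p\nmid e'\text{ and }f'=1,\\ \frac1p\ZZ/\ZZ&\text{if }p\nmid e'\text{ and }f'>1.\end{cases}\]
\end{proposition}

\begin{proof}
We first find $\bar c\in\FF[s]$ such that $s\mapsto\Tr_{\FF'/\FF_p}\bar c(s)$ has image $\FF_p\setminus\{0\}$ for $\FF'=\FF$, and image $\FF_p$ for every other finite extension $\FF'$.

Choose $f_0$ with $q^{f_0/2}>p(q+pf_0^2)$. The affine line over $\FF$ has at least $p$ closed points of each degree. The Chinese remainder theorem therefore gives $\bar c$, of degree less than $q+pf_0^2$, that works for $[\FF':\FF]\le f_0$. Its trace on $\FF$ is not constant, so $\bar c$ is not of the form $g^p-g+\text{constant}$. For $f=[\FF':\FF]>f_0$, Weil's bound for exponential sums shows that each value is taken at least $q^f/p-\deg(\bar c)q^{f/2}>0$ times.

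Lift $\bar c$ to a $v$-integral $c\in K[s]$ of degree divisible by $p$. Let $D^\circ$ be the cover of $\Cyc(c)$ given by $y^2=1+\pi s^2\neq0$, and let $D$ be its smooth completion. The torsor $\chi_c$ is unramified on $D$. Indeed, at finite $s$ the polynomial $x^p-x-c(s)$ has no $p$-fold root, and it splits over $\overline K((1/s))$ because $p\mid\deg c$. Take the cyclic algebra $(\chi_c,\pi)$. Since $1+\pi s^2$ is the square of a unit of $R$, Lemma \ref{AS} gives a disc $\varphi$ in $D^\circ_k$.

If $s\in k\setminus\Ocal$, then $1+\pi s^2$ has odd valuation. So $D^\circ(k)$ lies over $\Ocal$. It is compact and dense in $D(k)$, hence equal to it. At a $k'$-point with integral $s$, the torsor is unramified, and Frobenius acts on the reductions of the roots by adding $\Tr\bar c(\bar s)$. For $k'=k$ this is nonzero, so the invariant is nonzero. On the disc the invariant is $e'\Tr\bar c(\bar s)/p$, which gives the stated sets.
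\end{proof}

\subsection{A surface}
With a second variable we can treat every proper extension of $k$.

\begin{proposition}\label{surface}
There are a product $\Sigma$ of two smooth affine $k$-curves, \'etale over the affine plane, an Azumaya algebra $\Acal$ of degree $p^2$ on $\Sigma$, free as a module, and a disc $\varphi$ in $\Sigma$, such that:
\begin{enumerate}
\item $\Sigma(k)$ is compact;
\item the set of invariants of $\Acal$ is $\frac1p\ZZ/\ZZ\setminus\{0\}$, both on $\Sigma(k)$ and on $\varphi(\Delta(k))$;
\item the set of invariants on $\varphi(\Delta(k'))$ is $\frac1p\ZZ/\ZZ$ for every finite extension $k'\ne k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\epsilon\in\Ocal^\times$ be a nonsquare, and put
\[a=(s^q-s)/\pi,\qquad g=1+(\epsilon-1)t^{q-1}+\pi t^{q+1}.\]
Let $D_1$ be the fiber product of $D^\circ$ and $\Cyc(a)$ over the $s$-line. Let $D_2$ be the curve $z^2=g(t)$, $(1+t)g(t)\ne0$. Over $k$, set
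\[\Sigma=D_1\times D_2,\qquad \Acal=(\chi_a,1+t)\otimes(\chi_c,\pi).\]
The torsors are defined by monic polynomials, so $\Acal$ is free. As $g$ is the square of a unit of $R$, Lemma \ref{AS} provides $\varphi$.

For $t\in\Ocal^\times$ we have $g(t)\equiv\epsilon$, and for $t\in k\setminus\Ocal$ the valuation of $g(t)$ is odd. So $\Sigma(k)$ lies over $\Ocal\times\mathfrak m$, which gives (1). At these points $a(s)\in\Ocal$. Hence $\chi_a$ is unramified and $(\chi_a,1+t)$ is trivial. Now (2) follows from Proposition \ref{curve}.

Let $k'\neq k$, with normalized valuation $v'$. If $e'=1$, choose $s\in\Ocal_{k'}$ with residue outside $\FF$. Otherwise choose $s$ with $v'(s)=e'-1$. In both cases $v'(a(s))=-1$, so $\chi_a$ specializes to a totally ramified character of order $p$. By local class field theory it is nontrivial on $1+\mathfrak m_{k'}$. As $t$ varies, $(\chi_a,1+t)$ takes every invariant in $\frac1p\ZZ/\ZZ$, while $(\chi_c,\pi)$ stays fixed. This proves (3).
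\end{proof}

We will also use the fact that, for $p$ odd and any $j\ge2$, zero is a sum of $j$ nonzero elements of $\ZZ/p$. To see this, combine $1-1$ and $1+1-2$.

\section{Stoll's conjecture for one curve}

This section is needed only for Theorems \ref{thmB} and \ref{thmC}. We adapt Kamienny's device \cite{Ka92} of adding up conjugate points in an abelian variety of rank zero over $\QQ$.

We use the following result of Stoll \cite[Theorem 3.11 and \S\S6--7]{St07}. Let $J$ be an abelian variety over a number field $F$, and let $Z\subset J$ be a finite subscheme. If $x\in J(\AA_F)^{\Br}$ and $x_w\in Z(F_w)$ for all finite $w$, then $x$ agrees at all finite places with one point of $Z(F)$. This needs no hypothesis on Tate--Shafarevich groups.

\begin{proposition}\label{base}
Let $d_0\ge2$. There is a nice curve $C/\QQ$ of genus at least $2$, with at least two rational points and only finitely many closed points of degree at most $d_0$, that has the following property. If $[F:\QQ]\le d_0$, every point of $C(\AA_F)^{\Br}$ agrees at all finite places with one point of $C(F)$.
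\end{proposition}

\begin{proof}
The elliptic curve $E\colon y^2=x^3-x$ has four rational points and finite Tate--Shafarevich group \cite{Ru87}. Hence every point of $E(\AA_\QQ)^{\Br}$ agrees at the finite places with a rational point \cite[Proposition 6.2.4]{Sk01}. Put $g=2d_0$ and $J=E^g$. Let $C\subset J$ be the intersection of $g-1$ general hypersurfaces of high degree through two fixed rational points. It is nice, and its genus is at least $2$ by adjunction.

We claim that the tangent lines of $C$ at any $j\le d_0$ distinct geometric points are linearly independent in $\operatorname{Lie}J$. In high degree, the $1$-jets of the equations at any $d_0+2$ points can be chosen independently. A point other than the two fixed ones has $g$ parameters and imposes $g-1$ conditions. Dependence of the $j$ tangent lines imposes $g-j+1>j$ further conditions. So dependence does not occur on a general $C$.

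It follows that the sum map $C^j\to J$ is finite for $j\le d_0$. Otherwise it contracts an integral curve. Let $z_i$ be the distinct coordinate maps from this curve to $C$, with multiplicities $n_i$. At a general point, $\sum n_i\,dz_i=0$ contradicts the claim. Since $J(\QQ)$ is finite, $C$ has finitely many closed points of degree at most $d_0$.

Let $j=[F:\QQ]\le d_0$ and $x\in C(\AA_F)^{\Br}$. For each place $u$ of $\QQ$ put
\[z_u=\sum_{w\mid u}\Tr_{F_w/\QQ_u}x_w\in J(\QQ_u).\]
After projection to any factor $E$, the zero-cycle over $\QQ_u$ defined by the $x_w$ is rationally equivalent to $[z_u]+(j-1)[0]$. Hence each projection of $(z_u)$ lies in $E(\AA_\QQ)^{\Br}$. So there is $z\in J(\QQ)$ with $z_u=z$ for all finite $u$.

Let $Z\subset C$ be the projection of the finite fiber of $C^j\to J$ over $z$. Then $x_w\in Z(F_w)$ for all finite $w$, and Stoll's result applies.
\end{proof}

\section{Brauer groups of complete intersections}

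\subsection{Threefolds with one Brauer class}\label{ambient}
Fix $n\ge2$, and let $G$ be the trivial group or $\mathrm{SL}_2(\FF_5)$. In both cases $H_1(G,\ZZ)=H_2(G,\ZZ)=0$. The group $H=\mathrm{PGL}_n\times G$ acts with determinant $1$ on $V_0=\mathrm{Mat}_n\oplus K[G]$. Together with the scalars, this embeds $H'=H\times\mathbb G_m$ in $\mathrm{GL}(V_0)$.

Let $V=V_0^r$, and let $V^\circ\subset V$ be the set of tuples that span $V_0$. The maximal minors are $H$-invariant, and $V^\circ$ is a $\mathrm{GL}(V_0)$-torsor over a Grassmannian. Thus $Q=V^\circ/H'$ is a smooth open subset of $Q^*=\operatorname{Proj}K[V]^H$, and $V^\circ\to Q$ is an $H'$-torsor. The complement of $V^\circ$ has codimension $r-\dim V_0+1$. We always take $r$ so large that this complement and $Q^*\setminus Q$ have codimension at least $10$.

Put $U=Q\times\PP^m$ and $U^*=Q^*\times\PP^m$, with coordinates $z_0,\dots,z_m$ on $\PP^m$. Embed $U^*$ in projective space by the products of the $z_i$ with the invariants of one sufficiently divisible degree. \emph{Forms} on $U^*$ refer to this embedding. The variety $U$ carries an Azumaya algebra of degree $n$, with class $\alpha$, and a $G$-torsor $\tau$.

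Let $\Acal$ be an Azumaya algebra of degree $n$ on a $K$-scheme, and put $\Vcal=\Acal\oplus\Ocal[G]$. Any $r$ generating sections of a twist of $\Vcal$ by a line bundle define a morphism to $Q$ that pulls $\alpha$ back to $[\Acal]$. In particular, we may fix a point $o\in U(K)$ with $\alpha(o)=0$ and $z_0(o)=0$.

\begin{proposition}\label{three}
Let $W\subset U^*$ be a smooth threefold, contained in $U$, that is a complete intersection of forms of equal degree. Then $W$ is nice, $\tau$ is the universal cover of $\overline W$, and $\Br(W_L)$ is generated by $\alpha$ and $\Br(L)$ for every finite $L/K$.
\end{proposition}

\begin{proof}
Fix $K\subset\CC$. Such threefolds form a smooth proper family over a connected base, so they are isotopic in $U(\CC)$. For a generic one, the Lefschetz theorem for smooth quasi-projective varieties \cite[II.1.2]{GM88} says that $(U(\CC),W(\CC))$ is $3$-connected. So the same holds for $W$.

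Since $V^\circ(\CC)$ is highly connected, $W(\CC)$ has the same $\pi_0$, $\pi_1$ and $H_2$ as $BH'(\CC)\times\PP^m(\CC)$. Hence $\pi_1=G$ and $H^1(\overline W,\QQ/\ZZ(1))=0$. Moreover, $H^2(\overline W,\QQ/\ZZ(1))$ is generated by the image of $\operatorname{Pic}(U)\otimes\QQ/\ZZ$ and the $\mu_n$-class of the $\mathrm{PGL}_n$-torsor. These classes are defined over $K$. The Hochschild--Serre and Kummer sequences now give the last assertion.
\end{proof}

\subsection{Hyperplane sections}
Let $W$ be any nice threefold over $K$ in a projective space, which we may assume it spans. For a smooth hyperplane section $X$ and a prime $\ell$, put
\[M_\ell=H^2(\overline X,\QQ_\ell/\ZZ_\ell(1))/H^2(\overline W,\QQ_\ell/\ZZ_\ell(1)),\qquad N_\ell=M_\ell[\ell].\]
Call a finite extension $L/K$ \emph{$\ell$-regular} if $N_\ell^{\Gamma_L}=0$.

\begin{lemma}\label{regular}
If $L$ is $\ell$-regular, then $\Br(W_L)\{\ell\}\to\Br(X_L)\{\ell\}$ is onto.
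\end{lemma}

\begin{proof}
Use coefficients $\QQ_\ell/\ZZ_\ell(1)$. By weak Lefschetz, the cone of $\tau_{\le2}R\Gamma(\overline W)\to\tau_{\le2}R\Gamma(\overline X)$ is $M_\ell[-2]$. So $H^2(W_L)\to H^2(X_L)\to M_\ell^{\Gamma_L}=0$ is exact. Apply the Kummer sequence.
\end{proof}

\begin{proposition}\label{section}
Suppose that $W(\AA_K)\neq\emptyset$, and that linear forms realize all $7$-jets at some geometric point of $W$. Let $H_2(W(\CC),\ZZ)$ be generated by $c_W$ elements. Let $\Pi$ be a finite set of primes and $S$ a finite set of places. For $u\in S$, let $O_u$ be a nonempty open set of hyperplanes over $K_u$.

Then there is a smooth hyperplane section $X$ over $K$, belonging to every $O_u$, with $X(K_u)\ne\emptyset$ for $u\notin S$, such that:
\begin{enumerate}
\item[(a)] $K$ is $\ell$-regular for every prime $\ell$;
\item[(b)] a proper extension with no intermediate field is $\ell$-regular for all $\ell\in\Pi$, with at most one exception;
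\item[(c)] a Galois extension with simple group is $\ell$-regular for all odd $\ell\in\Pi$;
\item[(d)] an extension of degree less than $b_2(X)-2c_W$ is $\ell$-regular for all $\ell\in\Pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: monodromy.}
Let $\Ucal$ parametrize the smooth sections. For $X\in\Ucal(\CC)$, let $\Lambda$ be the kernel of the surjection $H_2(X,\ZZ)\to H_2(W,\ZZ)$. By Lefschetz theory \cite{La81}, $\Lambda$ is generated by the vanishing cycles. Up to sign, these form one orbit under the monodromy group $\Gamma$. This group is generated by the reflections $r_\delta(x)=x+(x\cdot\delta)\delta$, and the intersection form on $\Lambda\otimes\QQ$ is nondegenerate. By duality, $N_\ell\cong\operatorname{Hom}(\Lambda,\FF_\ell)$.

For $x\in\Lambda$, let $\hat x\in N_\ell$ be intersection with $x$, and let $\hat\Lambda$ be the set of all $\hat x$. The image of $\Lambda$ in the nondegenerate space $(H_2(X,\ZZ)/\text{torsion})\otimes\FF_\ell$ has codimension at most $c_W$. Hence
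\[\dim\hat\Lambda\ge b_2(X)-2c_W.\]

Some section has a point with $7$-jet $x^2+y^3+z^7$, a singularity of type $E_{12}$. A nearby Lefschetz pencil morsifies this singularity, so its vanishing cycles are among ours (compare \cite{Be86}). Its Dynkin diagram contains the tree $T_{2,3,7}$ \cite{Gb74}. This is the $E_8$ diagram with its long arm extended by a vertex $\delta$ and then a vertex $\eta$. The highest root $\theta$ of $E_8$ is conjugate to a simple root, so it is also a vanishing cycle. We have
\[\delta\cdot\theta=2,\qquad\delta\cdot\eta=1,\qquad\theta\cdot\eta=0.\]

Put $\gamma=r_\delta r_\theta$. Then $\gamma-1$ maps $\Lambda$ into $\ZZ\delta+\ZZ\theta$, maps this into $\ZZ(\delta+\theta)$, and kills $\delta+\theta$. So $\gamma$ is unipotent. Also $\gamma\hat\eta-\hat\eta=\hat\delta\ne0$ for every $\ell$.

If $0\neq\phi\in N_\ell$, then $\phi(\delta')\ne0$ for some vanishing cycle $\delta'$, and $r_{\delta'}\phi-\phi=\phi(\delta')\hat\delta'$. Consequently:
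\begin{itemize}
\item[$(*)$] every nonzero $\Gamma$-submodule of $N_\ell$ contains $\hat\Lambda$, and $\gamma$ acts on it with order $\ell^j$ for some $j\geq1$.
\end{itemize}

\emph{Step 2: large primes.}
Choose a basis of $\Lambda\otimes\QQ$ made of vanishing cycles, and let $\gamma'$ be the product of their reflections. By linear independence, a vector fixed by $\gamma'$ is orthogonal to the whole basis, so it is zero.

Put $V_\ell=H^2(\overline X,\QQ_\ell(1))/H^2(\overline W,\QQ_\ell(1))$. We have shown that the open subset of $\pi_1(\Ucal)$ acting on $V_2$ without eigenvalue $1$ is nonempty. Hilbert irreducibility and \v Cebotarev's theorem give $X_0\in\Ucal(K)$ and an odd place $u_0\notin S$, of good reduction for $W$ and $X_0$, such that $X_0(K_{u_0})\neq\emptyset$ and
\[\det(\operatorname{Frob}_{u_0}-1\mid V_2)\ne0.\]
By \cite{De74}, the characteristic polynomials of Frobenius on $H^2$ of the two reductions are rational and independent of $\ell$. So this determinant is a rational number, and it is the same on $V_\ell$ for all $\ell$ prime to $u_0$.

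For almost all $\ell$, the module $N_\ell$ is the reduction of a lattice in $V_\ell$. So Frobenius has no nonzero fixed vector in $N_\ell$ for $\ell$ outside a finite set $\Pi'\supset\Pi$. The same holds, with the same $\Pi'$, for every section with the same reduction as $X_0$. Let $O_{u_0}$ be a neighborhood of $X_0$ consisting of such sections, all having $K_{u_0}$-points.

\emph{Step 3: choice of $X$.}
By weak approximation, choose a general pencil over $K$ that meets $O_u$ for each $u\in S\cup\{u_0\}$. Its monodromy group is $\Gamma$, and its base locus is a nice curve. This curve has $K_u$-points for almost all $u$. At each of the finitely many remaining places outside $S\cup\{u_0\}$, the set $W(K_u)$ is Zariski dense, so a nonempty open set of members has $K_u$-points.

By Hilbert irreducibility with weak approximation \cite{Ek90}, some smooth member $X$ over $K$ satisfies all these local conditions, and the image of $\Gamma_K$ in $\prod_{\ell\in\Pi'}\mathrm{GL}(N_\ell)$ contains that of $\Gamma$.

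\emph{Step 4: verification.}
Part (a) follows from Step 2 for $\ell\notin\Pi'$, and from $(*)$ for $\ell\in\Pi'$.

For (b), suppose that $\Gamma_L$ fixes nonzero vectors $\phi\in N_\ell$ and $\phi'\in N_{\ell'}$, with $\ell\ne\ell'$ in $\Pi$. By (a) and the maximality of $\Gamma_L$, it is the full stabilizer of each. So $\Gamma_K$ acts with the same kernel on the submodules generated by $\phi$ and by $\phi'$. Then $\gamma$ has the same order on both, contrary to $(*)$.

For (c), suppose that $N_\ell^{\Gamma_L}\ne0$. This is a submodule, so it contains $\hat\delta$, and $r_\delta$ acts on it with determinant $-1$. The simple group $\operatorname{Gal}(L/K)$ then has order $2$. This contradicts $(*)$, since $\ell$ is odd.

For (d), the orbit of a nonzero vector fixed by $\Gamma_L$ has at most $[L:K]$ elements, and its span contains $\hat\Lambda$.
\end{proof}

\section{Main results for surfaces}

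\subsection{A preparation lemma}
Use the notation of \S\ref{ambient}, and put $h=\dim U-2$. Let $k$ be a nonarchimedean completion of $K$. Let $\Sigma$ be a finite disjoint union of products of two smooth affine $k$-curves, \'etale over the plane, with $\Sigma(k)$ compact. Let $\Acal$ be an Azumaya algebra of degree $n$ on $\Sigma$, free as a module, and let $I$ be its set of invariants on $\Sigma(k)$. Fix finitely many discs in $\Sigma$.

\begin{lemma}\label{embed}
Let $m$ be large, and then let $e$ be large and sufficiently divisible. There are forms $f_1,\dots,f_h$ of degree $e$ over $k$, the first $h-1$ vanishing at $o$, such that every sufficiently close tuple $(f_i')$ has these properties:
\begin{enumerate}
\item every zero of $f'_h$ in $U^*(k)$ lies in $U(k)$, and $\alpha$ has invariant in $I$ there;
\item for each given disc $\varphi$, there is a disc $\varphi'$ in $U_k\cap\{f'_1=\dots=f'_h=0\}$ with $\varphi'^*\alpha=\varphi^*[\Acal]$.
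\end{enumerate}
\end{lemma}

\begin{proof}
Complete the curves to obtain a smooth projective surface $\Sigma^c$. Embed it in $\PP^m$ so that $\Sigma=\Sigma^c\cap\{z_0\neq0\}$. A basis of $\Vcal$, followed by zeros, defines $\Sigma\to Q$. Together these maps give a closed immersion of $\Sigma$ into the affine open set $\{g_0\ne0\}\subset U$, where $g_0$ is $z_0$ times a power of the first maximal minor.

The closure $\Sigma^*\subset U^*$ maps to $\Sigma^c$, isomorphically over $\Sigma$. The compact set $\Sigma(k)$ is dense in $\Sigma^c(k)$, hence equal to it. So $\Sigma^*(k)=\Sigma(k)$.

The adjoint bundle of the $H'$-torsor on $\Sigma$ is isomorphic to $\Acal$. We therefore have an exact sequence
\[0\to\Acal\to\Vcal^r\to T_Q|_\Sigma\to0.\]
The bundles $T_\Sigma$ and $T_{\PP^m}|_\Sigma$ are trivial. So the conormal bundle of $\Sigma$ in $U$ is stably free. Its rank $h$ exceeds $\dim\Sigma$, so it is free by Bass's cancellation theorem. Lift a basis to the ideal of $\Sigma$ and multiply by $g_0^e$. This gives forms $f_1,\dots,f_h$ that vanish on $\Sigma^*$ and at $o$, and whose differentials are independent along $\Sigma$.

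Let $g_1,\dots,g_j$ cut out $\Sigma^*$. Replace $f_h$ by $\Phi(g_1,\dots,g_j)+\varepsilon f_h$, where $\Phi$ is anisotropic of the appropriate degree, at least $2$, and $\varepsilon\ne0$ is small. The differentials remain independent, and Lemma \ref{few} gives (1).

For (2), the disc $\varphi$ is given by an element $y$ of the free $R_k$-module $\mathcal N=\varphi^*\Vcal^r\oplus R_k^{m+1}$. Units of $R_k$ form an open set. So every element near $y$ defines a disc in $U_k$ with the same algebra $\varphi^*\Acal$.

Forms are $H$-invariant, so $(f_i)$ and $(f_i')$ define polynomial maps $F,F'\colon\mathcal N\to R_k^h$. We have $F(y)=0$. The differential $dF_y$ is onto, as it has rank $h$ at every prime of $R_k$. Let $\iota$ be an $R_k$-linear right inverse. For $F'$ close to $F$, the map $z\mapsto z-F'(y+\iota z)$ is a contraction of a small ball about $0$ in $R_k^h$. Its fixed point gives $\varphi'$.
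\end{proof}

\subsection{Non-invariance under all extensions}

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Step 1: a threefold.}
Take $G=\mathrm{SL}_2(\FF_5)$, $p_1=3$, $p_2=5$ and $n=7p_1^2p_2^2$. Choose places $v_i\mid p_i$, and put
\[\lambda_1=\kappa_2=0,\qquad\kappa_1=1/7,\qquad\lambda_2=-1/7.\]
Over $K_{v_i}$, take two copies of the surface and disc of Proposition \ref{surface}. On the first, tensor $\Acal$ with a constant algebra of degree $n/p_i^2$ and invariant $\lambda_i$. On the second, use a constant algebra of degree $n$ and invariant $\kappa_i$. The set of invariants on $K_{v_i}$-points is
\[I_i=\{\lambda_i+j/p_i:0<j<p_i\}\cup\{\kappa_i\}.\]
Elements of $I_1$ have order $3$ or $7$, and elements of $I_2$ have order $1$ or $35$. So $0\notin I_1+I_2$.

Apply Lemma \ref{embed} at both places with the same $m$ and $e$. We take $e$ at least $7$ and at least the dimension of the space of forms of degree one. By weak approximation and Bertini's theorem, choose $f_1,\dots,f_{h-1}$ over $K$, vanishing at $o$ and close to the given forms at $v_1$ and $v_2$, that cut out a smooth threefold $W\subset U$. Proposition \ref{three} applies to $W$.

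\emph{Step 2: the surface.}
Let $S_0$ be a finite set of places, containing $\infty_K$, $v_1$ and $v_2$, outside which $\alpha$ and $\tau$ extend to a projective model of $W$. By Hermite's theorem, one finite Galois extension $F/K$ containing $L_0$ splits the fibers of $\tau$ over all points of $W(L_0)$.

The cover $\tau$ is geometrically connected. The Lang--Weil estimates, applied to a nontrivial twist of its reduction, show that $\tau$ is nontrivial at some $K_u$-point for almost all $u$. Choose such a place $u_1\notin S_0$ that splits completely in $F$, and such a point $y_{u_1}\in W(K_{u_1})$. For $u\in S_0\setminus\{v_1,v_2\}$, put $y_u=o$.

We impose the following open conditions on the last form.
\begin{itemize}
\item At $v_1$ and $v_2$, it is close to the form $f_h$ of Lemma \ref{embed}.
\item At each other place $u\in S_0\cup\{u_1\}$, its zero locus in $W$ has a smooth $K_u$-point.
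\item If such a place $u$ is finite, then $\alpha$ and $\tau$ take the same values at all its $K_u$-zeros in $W$ as at $y_u$.
\end{itemize}
At a finite place, the last two conditions hold near $\Phi(g_1,\dots,g_j)+\varepsilon f$ by Lemma \ref{few}. Here the $g_i$ have degree one and cut out $y_u$, and $f$ vanishes to order one on $W$ at $y_u$.

Let $X$ be given by Proposition \ref{section}, for the embedding by forms of degree $e$, with these conditions and $\Pi=\{3,5\}$. By the Lefschetz theorem, $X$ is nice and $\tau$ is the universal cover of $\overline X$. By (a) and Lemma \ref{regular}, $\Br(X)$ is generated by $\alpha$ and $\Br(K)$.

\emph{Step 3: properties (1) and (4).}
The surface has points everywhere locally; at $v_1$ and $v_2$ the discs provide them. The class $\alpha$ vanishes on $X(K_u)$ for $u\ne v_1,v_2$. At real places this is because $n$ is odd. So $\langle\alpha,x\rangle\in I_1+I_2$ for all $x\in X(\AA_K)$, which proves (1).

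At a point of $X(L_0)$, the torsor $\tau$ would be split by $F$, hence trivial at the places above $u_1$. But $\tau$ is nontrivial at every point of $X(K_{u_1})$. This proves (4).

\emph{Step 4: property (2).}
Let $L_1\subset L$ be a minimal proper extension of $K$. By (b), $L_1$ is $p_i$-regular for some $i$. Let $j$ be the other index. Choose $x\in X(\AA_K)$ with $x_{v_i}$ on the first disc at $v_i$ and $x_{v_j}$ on the second disc at $v_j$. The other components are arbitrary. Since $\lambda_i+\kappa_j=0$, we have $p_i\langle\beta,x\rangle=0$ for all $\beta\in\Br(X)$.

Move $x$ along the first disc to a point $x'\in X(\AA_{L_1})$. The constants $\lambda_i$ and $\kappa_j$ again cancel. So $\langle\alpha,x'\rangle=\sum_{w\mid v_i}a_w$, where the $a_w$ are invariants of the algebra in Proposition \ref{surface}.

If some $(L_1)_w$ differs from $K_{v_i}$, then that $a_w\in\frac1{p_i}\ZZ/\ZZ$ is arbitrary. Otherwise there are at least two places $w$, and each $a_w$ is an arbitrary nonzero element. In both cases we can arrange that $\langle\alpha,x'\rangle=0$. By Proposition \ref{three} and Lemma \ref{regular}, $x'$ is then orthogonal to $\Br(X_{L_1})\{p_i\}$. Lemma \ref{move} gives
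\[x'\in X(\AA_{L_1})^{\Br}\subset X(\AA_L)^{\Br}.\]

\emph{Step 5: property (3).}
We use the argument of Minchev and Harari \cite{Ha00}. One finite Galois extension $F'/K$ containing $L$ splits $\tau$ at all points of $X(L)$. As in Step 2, choose a finite place $u\neq v_1,v_2$, not below $T$ and split completely in $F'$, and a point $x_u\in X(K_u)$ at which $\tau$ is nontrivial. Use this $x_u$ in Step 4.

The class of $\tau$ is locally constant, and at a place above $u$ it is trivial on $X(L)$. So no point of $X(L)$ is close to $x'$ at that place.
\end{proof}

\subsection{Surfaces with prescribed fibers}\label{fibers}
We now prepare Theorems \ref{thmB} and \ref{thmC}. Let $p_i$ be the residue characteristic of $v_i$. Enlarge $d$ so that it exceeds the orders of both residue fields. Let $\Pi$ be the set of primes up to $d$, and fix a prime $\ell_0>d$. Put
\[\lambda_1=\kappa_2=0,\qquad\kappa_1=1/\ell_0,\qquad\lambda_2=-1/\ell_0.\]

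\subsubsection{Choice of a curve and of closed points}
By the Grunwald--Wang theorem, there are cyclic extensions $M/K$ of degree $\ell_0$ that are split or inert at finitely many prescribed finite places.

Suppose that $v_i$ splits in $M$, and let $\lambda\in\QQ/\ZZ$. Choose a class $[\lambda]_i\in\Br(M)$ with invariant $\lambda$ at each place above $v_i$, invariant $-\ell_0\lambda$ at one finite place inert over $K$, and invariant $0$ elsewhere. On $K_u$-points of $\Spec M$, it has invariant $\lambda$ if $u=v_i$ and $0$ otherwise.

There is a finite set $\mathcal M$ of such fields, all split at $v_1$, such that every place of $K$ splits in one of them. To obtain it, take two distinct fields split at $v_1$, and all subfields of degree $\ell_0$ of their compositum. These account for the places unramified in the compositum. Add one field split at $v_1$ and at the ramified places.

Let $Y$ be the disjoint union of the following schemes, with the indicated Brauer classes.
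\begin{itemize}
\item For each $M\in\mathcal M$ and $\ell\in\Pi\cup\{\ell_0\}$, take $\Spec M$ with the class $[1/\ell]_1$.
\item For $i=1,2$, take the curve $D$ of Proposition \ref{curve} at $v_i$, and extend scalars to a field $M_i$ as above. We choose $M_i$ split at $v_i$, inert at the other chosen place, and inert at every further place $u$ where the class is nonzero somewhere on $D(K_u)$. Add $[\lambda_i]_i$ to the class.
\end{itemize}
Represent the resulting class $\alpha$ by an Azumaya algebra of some constant degree $n$.

The scheme $Y$ has points everywhere locally and no closed point of degree at most $d$. The class $\alpha$ vanishes on $Y(K_u)$ for $u\ne v_1,v_2$. Its invariants have prime order at $v_1$, and order $1$ or $p_2\ell_0$ at $v_2$. Therefore
\begin{equation}\label{obs}
\inv_{v_1}\alpha(y_1)+\inv_{v_2}\alpha(y_2)\neq0\qquad\text{for all }y_i\in Y(K_{v_i}).
\end{equation}

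\subsubsection{Construction of the surface}
Use \S\ref{ambient} with $G$ trivial and $r,m$ large, and embed $Y$ in $U\setminus\{o\}$ compatibly with $\alpha$. Since $\dim Y=1$, general forms of high even degree through $Y\cup\{o\}$ cut out a smooth threefold $P\subset U$ \cite{AK79}. At each real place, take one of these forms close to a sum of squares of equations of $Y\cup\{o\}$. By Lemma \ref{few}, $\alpha$ then vanishes at all archimedean points of $P$.

Let $C$ be the curve of Proposition \ref{base} with $d_0=d[K:\QQ]$. Put $B=C_K^4$, and fix distinct points $b_0,b_1\in B(K)$. Define $Y^+\subset B\times P$ by
\[Y^+=\begin{cases}(\{b_1\}\times Y)\cup\{(b_0,o)\}&\text{for Theorem \ref{thmB}},\\ \{b_1\}\times Y&\text{for Theorem \ref{thmC}}.\end{cases}\]

Blow up $Y^+$ in the sevenfold $B\times P$. Let $\mathsf E$ be the exceptional divisor and $\mathsf H$ the pullback of a very ample divisor. Choose $e$ with $e\mathsf H-\mathsf E$ very ample, and let $W$ be the intersection of four general members of $|e\mathsf H-\mathsf E|$. Then $W$ is a nice threefold. It misses the strict transform of $\{b\}\times P$ for each of the finitely many closed points $b\in B$ of degree at most $d$.

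The fibers of $\mathsf E\to Y^+$ are projective spaces of dimension at least $5$. A member of any system $|e'\mathsf H-\mathsf E|$ imposes one linear equation on each fiber. So five such members leave a nonempty linear space over every point of $Y^+$. In particular $W(\AA_K)\ne\emptyset$.

Embed $W$ by $|e'\mathsf H-\mathsf E|$ with $e'$ large. This system realizes all $7$-jets at points outside $\mathsf E$. By adjunction, the geometric genus of a smooth section tends to infinity with $e'$, so we may assume that $b_2-2c_W>d$. Let $X$ be given by Proposition \ref{section}, with $S=\emptyset$. It has the following properties.
\begin{enumerate}
\item[(X1)] The fiber of $X\to B$ over a closed point of degree at most $d$ maps into $Y^+$. In the case of Theorem \ref{thmB}, the reduced fiber over $b_0$ is a projective space.
\item[(X2)] The inclusion of $\{b_1\}\times Y$ lifts to a morphism $Y\to X$.
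\item[(X3)] For every finite $L/K$, the pullback to $Y_L$ of any class in $\Br(W_L)$ lies in the group generated by $\alpha$ and $\Br(L)$.
\end{enumerate}
Property (X1) follows from the construction. For (X2), the generic points of $Y$ lift, $Y$ is regular of dimension at most $1$, and $X$ is proper. For (X3), weak Lefschetz and birational invariance show that $\Br((B\times P)_L)\to\Br(W_L)$ is onto. Restrict to $\{b_1\}\times P$ and apply Proposition \ref{three}.

We use (X2) to regard $Y$ as a subscheme of $X$.

\begin{lemma}\label{points}
Let $L/K$ be admissible, and choose any $y_u\in Y(K_u)$ for $u\ne v_1,v_2$. Then some point of $X(\AA_L)^{\Br}$ has component $y_u$ at every place above each such $u$.
\end{lemma}

\begin{proof}
By \eqref{cores}, we may replace $L$ by a subextension. There are three cases. In each we find a prime $p$ for which $L$ is $p$-regular, a point $y\in Y(\AA_K)$ extending $(y_u)$ with $p\langle\alpha,y\rangle=0$, and a $p$-move of $y$ in $Y(\AA_L)$ orthogonal to $\alpha$. This suffices by (X3), Proposition \ref{section}(a), and Lemmas \ref{regular} and \ref{move}.

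Suppose first that $1<[L:K]\le d$. Take a prime $p$ dividing $[L:K]$. Then $L$ is $p$-regular by (d). Choose $y_{v_1}$ with invariant $1/p$ and $y_{v_2}$ with invariant $0$. The point $y$ itself is orthogonal to $\alpha$ over $L$.

Suppose next that $L$ is minimal and unramified at $v_1$ and $v_2$. By (b), it is $p_i$-regular for some $i$. Put $y_{v_i}$ on the disc of Proposition \ref{curve}. At the other place $v_j$, choose a point of invariant $\kappa_j$. The constants $\lambda_i$ and $\kappa_j$ cancel. Either some place above $v_i$ has residue degree greater than $1$, or $v_i$ splits completely. In both cases Proposition \ref{curve} lets us make the remaining invariants sum to zero.

Suppose finally that $L$ is Galois with simple group, of degree greater than $d$. It is $p_1$-regular by (c). Choose $y$ as in the second case, with $i=1$. All places above $v_1$ have the same $e'$ and $f'$. By Proposition \ref{curve}, we can make the sum zero unless $v_1$ is totally and tamely ramified. But then $[L:K]$ would divide $\#\FF_{v_1}-1<d$, which is impossible.
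\end{proof}

\subsection{Non-invariance of weak approximation and of the Hasse principle}

\begin{proof}[Proof of Theorem \ref{thmB}]
The fiber over $b_0$ has a $K$-point. Let $x\in X(\AA_K)^{\Br}$. By Proposition \ref{base}, its finite components lie over a single point $b\in B(K)$. By (X1), $b$ is $b_0$ or $b_1$.

If $b=b_1$, the finite components map to $Y$. Since $\alpha$ vanishes at the archimedean points of $P$, \eqref{obs} gives $\langle\alpha,x\rangle\ne0$, a contradiction. So the finite components lie in the projective space over $b_0$, which satisfies weak approximation. This proves (1).

For (2), choose distinct finite places $u,u'\notin\{v_1,v_2\}$, not below $T$, that split in one field $M\in\mathcal M$. Choose $y_u$ and $y_{u'}$ on different copies of $\Spec M$ in $Y$, and apply Lemma \ref{points}.

The set $B(L)$ is finite by Faltings's theorem. So an $L$-point of $X$ close enough to $y_u$ at a place above $u$ lies over $b_1$. By (X1) it maps to one connected component of $Y$. It therefore cannot be close both to $y_u$ above $u$ and to $y_{u'}$ above $u'$.
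\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We have $X(\AA_K)\supset Y(\AA_K)\neq\emptyset$. The fiber over $b_0$ is now empty, so the argument for Theorem \ref{thmB}(1) shows that $X(\AA_K)^{\Br}=\emptyset$. Lemma \ref{points} gives (2). By (X1), a closed point of $X$ of degree at most $d$ would map to $Y$, which has no such point. This gives (3).
\end{proof}

\section{Exceptions}\label{secExc}

An obstruction that comes from algebraic classes always survives in some proper extension.

\begin{proposition}\label{persist}
Let $Z$ be a smooth projective $K$-scheme with $Z(\AA_K)\neq\emptyset$. Let $\mathcal B\subset\ker(\Br(Z)\to\Br(\overline Z))$, and suppose that $Z(\AA_K)^{\mathcal B}=\emptyset$. Then $Z(\AA_L)^{\mathcal B}=\emptyset$ for extensions $L/K$ of arbitrarily large degree.
\end{proposition}

\begin{proof}
By compactness we may assume that $\mathcal B$ is finite. Let $F/K$ be a finite extension that kills $\mathcal B$. Let $S$ be a finite set of places outside which $\mathcal B$ vanishes at all points over finite extensions of the completions.

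For each $j\geq1$, weak approximation and Krasner's lemma give a field $L$ of degree $1+j[F:K]$ with
\[L\otimes_KK_u\cong K_u\times(F\otimes_KK_u)^j\qquad(u\in S).\]
We ensure that $L$ is a field by prescribing one further, inert place. For a point of $Z(\AA_L)$, only the first factors $K_u$ contribute to the pairing with $\mathcal B$. So this pairing equals that of some point of $Z(\AA_K)$, and it is not identically zero.
\end{proof}

It follows that a nice variety with properties (1) and (2) of Theorem \ref{thmA} has $\Br(\overline X)\ne0$. This excludes all curves, by Tsen's theorem. It also excludes the Ch\^atelet surface bundles of \cite{Wu20}, which are geometrically birational to the product of a curve and $\PP^2$.

The proposition applies as well to the pair $(Y,\alpha)$ of \S\ref{fibers}. For some proper extensions $L$, therefore, the fiber over $b_1$ carries no point of $X(\AA_L)^{\Br}$. This is why the proof of Theorem \ref{thmB} does not reach all proper extensions.

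\end{document}
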